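\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\sw}{\mathsf{swap}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Incremental Shortest Paths Faster than Recomputation\\ at Every Polynomial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact distance between two vertices of a weighted graph can be maintained over $m$ edge insertions in $\OO(m^2)$ time, by running Dijkstra's algorithm after each one. Saha, Vassilevska Williams, Xu and Ye asked whether $O(m^{2-\delta})$ time is possible, and ruled this out at every density under the Minimum-Weight $4$-Clique hypothesis. That hypothesis was recently refuted by a truly subcubic algorithm for all-pairs shortest paths. Applied directly, however, the new algorithm beats recomputation only on graphs with nearly $n^2$ edges.

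We beat recomputation at every polynomial density. For every $c>0$ there are $\delta>0$ and a Las Vegas algorithm that maintains the exact $s$-$t$ distance under online insertions in $O(m^{2-\delta})$ expected total time whenever $m\ge n^{1+c}$. The graph may be directed, and its weights are polynomially bounded nonnegative integers. Under the $k$-Cycle hypothesis the assumption $c>0$ cannot be dropped. When the updates are known in advance, the same bound holds for deletions, and even for fully dynamic single-source distances.

The proof has two parts. We show that outdated shortest-path trees reduce a batch of single-source computations to $O(\log n)$ rounds of Bellman--Ford. We then show how to run one such round for $n^{\eps}$ sources together, polynomially faster than running it for each source separately.
\end{abstract}

\section{Introduction}

In the partially dynamic $s$-$t$ Shortest Path problem (stSP), an $n$-vertex graph either receives $m$ edges one at a time (the incremental setting) or loses its $m$ edges one at a time (the decremental setting). The distance from $s$ to $t$ must be reported after each update. For unweighted graphs, the trees of Even and Shiloach \cite{ES81} do this in $O(mn)$ total time. For weighted graphs the benchmark is recomputation from scratch, which takes $\OO(m^2)$ time. Saha, Vassilevska Williams, Xu and Ye \cite{SVXY24} asked when this benchmark can be beaten.

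\begin{open}[\cite{SVXY24}]\label{q:main}
At which densities does exact partially dynamic stSP have an algorithm with total time $O(m^{2-\delta})$ for some $\delta>0$?
\end{open}

Earlier work pointed toward a negative answer. After the cubic conditional lower bounds of \cite{RZ11,AV14}, Probst Gutenberg, Vassilevska Williams and Wein \cite{PVW20} proved that $m^{2-o(1)}$ time is necessary for $m=n^{1+o(1)}$ under the $k$-Cycle hypothesis. The main theorem of \cite{SVXY24} gives an $n^{4-o(1)}$ lower bound for dense graphs under the Minimum-Weight $4$-Clique hypothesis. By padding, it gives $m^{2-o(1)}$ at every density.

The truly subcubic algorithm for All-Pairs Shortest Paths (APSP) in the paper of Alman and Vassilevska Williams \cite{AV26} refutes the latter hypothesis, and so reopens the question. It also answers it for the densest graphs. Combining an $O(n^{3-\sigma})$-time APSP algorithm with the batching scheme that \cite{SVXY24} uses for node-weighted graphs gives $\OO(n^{2-2\sigma/3})$ time per insertion. With the exponent of Saha and Ye \cite{SY26}, for instance, this beats recomputation only if $m>n^{1.997}$. Even quadratic-time APSP would not make that scheme useful for $m\le n^{4/3}$.

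\paragraph{Faster Algorithms at Every Polynomial Density.}
Our main result is an incremental exact distance oracle whose update time is polynomially smaller than the size of the graph, as soon as the average degree is polynomial.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there are $\delta>0$ and a Las Vegas data structure for $n$-vertex directed graphs with weights in $\{0,\dots,n^{O(1)}\}$ with the following guarantees. Starting from the empty graph, it processes $m\ge n$ online edge insertions in expected total time
\[
O\big(m^2/n^{\delta}+mn^{1+\eps}\big).
\]
At any time, it returns the exact distance between any two given vertices in $O(n^{1+\eps})$ time.
\end{theorem}

Take $\eps=c/2$, query $(s,t)$ after each insertion, and use $m\le n^2$. This gives the following.

\begin{corollary}\label{cor:main}
For every $c>0$ there is $\delta>0$ such that incremental stSP on weighted directed or undirected graphs with $m\ge n^{1+c}$ edges can be solved in $O(m^{2-\delta})$ expected total time.
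\end{corollary}

Thus the conclusion of the main theorem of \cite{SVXY24} fails for incremental stSP at every polynomial density. Together with \cite{PVW20}, this settles the incremental case of Open Question~\ref{q:main} under the $k$-Cycle hypothesis: recomputation is optimal exactly when $m=n^{1+o(1)}$.

\paragraph{Deletions.}
The reduction of \cite{SVXY24} fixes its whole update sequence in advance. In this offline setting we can also handle deletions, and we can output all distances from the source.

\begin{theorem}\label{thm:offline}
For every $\eps\in(0,1]$ there is $\delta>0$ such that the following holds. Suppose we are given a source $s$ and a sequence of $T$ edge insertions and deletions, where $n\le T\le n^{O(1)}$. The graph starts empty, has weights in $\{0,\dots,n^{O(1)}\}$, and never has more than $m$ edges. Then the distances from $s$ to all vertices after every update can be computed in expected total time $O(T(m/n^{\delta}+n^{1+\eps}))$.
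\end{theorem}

In particular, offline decremental stSP takes $O(m^{2-\delta})$ time for $m\ge n^{1+c}$. We do not obtain an algorithm for \emph{online} deletions. Our constants $\delta$ are very small, and we have not tried to optimize them. The algorithms are algebraic, so they do not conflict with the combinatorial lower bounds of \cite{SVXY24}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
\hline
Setting & Density & Total time & Reference\\
\hline\hline
incremental or decremental & any & $\OO(m^2)$ & recomputation\\
incremental or decremental & $m=n^{1+o(1)}$ & needs $m^{2-o(1)}$ & \cite{PVW20}, under $k$-Cycle\\
incremental or decremental & any & needs $m^{2-o(1)}$ & \cite{SVXY24}, hypothesis refuted\\
incremental & $m\ge n^{1.998}$ & $O(m^{2-\delta})$ & batching with \cite{AV26,SY26}\\
\hline
incremental & $m\ge n^{1+c}$ & $O(m^{2-\delta})$ & Corollary~\ref{cor:main}\\
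offline decremental & $m\ge n^{1+c}$ & $O(m^{2-\delta})$ & Theorem~\ref{thm:offline}\\
\hline
\end{tabular}
\caption{Bounds for exact stSP in weighted graphs. The constant $c>0$ is arbitrary, and $\delta>0$ depends on it.}
\end{table}

\paragraph{Sparse $(\min,+)$-Products.}
The savings in both theorems come from relaxing all edges for several sources at once.

\begin{theorem}\label{thm:minplus}
For every $\eps\in(0,1]$ there is $\delta>0$ such that the following holds. Suppose we are given a directed graph $(V,E)$ with $n$ vertices, $m$ edges and weights in $\{0,\dots,n^{O(1)}\}$, and $k\ge n^{\eps}$ vectors $x_1,\dots,x_k\in(\{0,\dots,n^{O(1)}\}\cup\{\infty\})^V$. Then a Las Vegas algorithm computes all the values
\[
y_i(v)=\min_{(u,v)\in E}\big(x_i(u)+\wt(u,v)\big),
\]
with a minimizing edge for each finite value, in expected time $O(k(m/n^{\delta}+n^{1+\eps}))$.
\end{theorem}

\subsection{Techniques and Related Work}

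The data structure stores, for each vertex, its shortest-path trees from the last time the vertex received an edge. Such insertion centers are a standard tool \cite{HK95,King99}, and normally each costs one run of Dijkstra's algorithm. We want to replace these runs by Theorem~\ref{thm:minplus}, but shortest paths may have many edges, and we can afford only a few rounds of relaxation. We show that the old trees predict all but $\log n$ edges of each path we need. The prediction uses heavy paths \cite{ST83}. Using known shortest paths to select candidate edges also underlies \cite{DI04}.

Theorem~\ref{thm:minplus} is closest to the thin matrix product theorem of \cite{AV26}. That theorem, like the matrix product data structures of \cite{MMDS26}, aims at subquadratic time, whereas we need time close to $n^{1+\eps}$ per vector. We do not use these results. From \cite{AV26}, and from Sch\"onhage's identity \cite{Sch81} behind it, we take the idea of superposing many products and correcting each output by a small private term. Grouping independent subproblems at every level of a recursion also goes back to \cite{Sch81}. Adding several layers into one table, so that a query meets few positions of each other layer, is used in \cite{SI26} for set intersection, and this idea underlies our Lemma~\ref{lem:overlay}.

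We use two codes. One is the Reed--Muller code with decoding along lines (see \cite{Yek12}). The other comes from a convexity argument in the style of Behrend \cite{Beh46} and of Alon, Moitra and Sudakov \cite{AMS12}. Our passage from $(\min,+)$-products to integer products, by scaling and hashing, follows \cite{SY26}.

\subsection{Preliminaries}

We work on a word RAM with $O(\log n)$-bit words, and $\OO$ hides polylogarithmic factors. Graphs are simple and directed; an undirected edge is represented by two arcs. We write $\dist_G(u,v)$ for the distance from $u$ to $v$ in $G$, and $[n]$ for $\{1,\dots,n\}$. Size parameters are assumed to be sufficiently large in terms of the constants involved. Randomness affects only running times and is drawn afresh in each subroutine call, so our bounds hold against adaptive adversaries.

We need one fact about fast matrix multiplication. Lotti and Romani \cite{LR83} proved that $\omega(1,1,x)-x\to1$ as $x\to\infty$, where $\omega(1,1,x)$ is the exponent of multiplying an $M\times M$ matrix by an $M\times M^x$ matrix. We use it in the following form.

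\begin{lemma}[\cite{LR83}]\label{lem:LR}
For every $\eta>0$ there is $x\ge1$ such that, over every sufficiently large prime field, an $M\times M$ matrix can be multiplied by an $M\times k$ matrix in $O(M^{1+\eta}k)$ operations whenever $k\ge M^x$.
\end{lemma}

The bound is uniform in the field. It is obtained by recursing on one fixed bilinear algorithm over $\mathbb{Q}$, which is valid modulo every prime that does not divide its denominators.

\subsection{Organization}
Section~\ref{sec:dynamic} derives Theorems~\ref{thm:main} and~\ref{thm:offline} from Theorem~\ref{thm:minplus}. Section~\ref{sec:minplus} reduces Theorem~\ref{thm:minplus} to multiplying a sparse integer matrix by a thin dense matrix. Section~\ref{sec:spmm} gives the algorithm for that product.

\section{A Faster Algorithm for Incremental Shortest Paths}\label{sec:dynamic}

Replace every weight $w$ by $nw+1$. All weights become positive, and an original distance is recovered by dividing by $n$ and rounding down. Let $k=\lceil n^{\eps/3}\rceil$, let $\delta_0$ be the constant that Theorem~\ref{thm:minplus} gives for $\eps/3$, and put
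\[
\tau=m/n^{\delta_0}+n^{1+\eps/3}.
\]
Relaxing all edges for $O(k)$ vectors then takes $O(k\tau)$ expected time.

\subsection{The Data Structure}

We keep a \emph{committed graph} $G$ and a set $F$ of at most $k$ \emph{pending} edges. The current graph is $G+F$. Each vertex $c$ has a \emph{snapshot} $G_c\subseteq G$. This is the committed graph just after the last commit that contained an edge incident to $c$, or the empty graph if there was no such commit. Write $\dist_c$ for $\dist_{G_c}$. We do not store $G_c$ itself. We store:
\begin{enumerate}
\item the time of the snapshot;
\item the arrays $\dist_c(c,\cdot)$ and $\dist_c(\cdot,c)$;
\item a shortest-path tree $T_c$ out of $c$ in $G_c$, and a shortest-path tree into $c$ in $G_c$.
\end{enumerate}
In each tree, every internal vertex records its \emph{heavy edge}, which leads to a child with a largest subtree. The other tree edges are \emph{light}. A path from the root has at most $\log_2 n$ light edges. Initialization takes $O(n^2)$ time.

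The snapshots form a chain under inclusion. Order the vertices from the most recent snapshot to the oldest, breaking ties arbitrarily, and let $\rk(c)\in\{0,\dots,n-1\}$ be the position of $c$. As a warm-up, we recall why the stored arrays determine all distances in $G$.

\begin{lemma}\label{lem:labels}
If $P$ is a path in $G$ and $c$ is its vertex of smallest rank, then $P\subseteq G_c$. Consequently, for all $u$ and $v$,
\[
\dist_G(u,v)=\min_{c\in V}\big(\dist_c(u,c)+\dist_c(c,v)\big).
\]
\end{lemma}

\begin{proof}
Every edge of $P$ lies in the snapshots of its endpoints, and these are contained in $G_c$. Every finite term of the minimum is the length of a walk from $u$ to $v$ in $G$. The vertex of smallest rank on a shortest path gives equality.
\end{proof}

One distance therefore costs $O(n)$ time. Computing all distances from one source this way would cost $O(n^2)$. The next lemma does it much faster for a batch of sources.

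\begin{lemma}\label{lem:rows}
Given a set $X$ of $O(k)$ vertices, we can compute $\dist_G(s,\cdot)$ and $\dist_G(\cdot,s)$ for all $s\in X$ in $\OO(k\tau)$ expected time.
\end{lemma}

\begin{proof}
The stored data is symmetric under reversing all edges, so it suffices to compute $\dist_G(s,\cdot)$. Fix $s\in X$ and define
\[
\ell^*(v)=\min_{c\in V}\Big(n\cdot\big(\dist_c(s,c)+\dist_G(c,v)\big)+\rk(c)\Big).
\]
We have $\dist_c(s,c)+\dist_G(c,v)\ge\dist_G(s,v)$, with equality for $c=s$. Hence $\dist_G(s,v)=\lfloor\ell^*(v)/n\rfloor$, and it suffices to compute $\ell^*$. The \emph{owner} of a finite label is the vertex whose rank equals the label modulo $n$.

\paragraph{The algorithm.}
Initialize $\ell(c)=n\cdot\dist_c(s,c)+\rk(c)$ for every $c$. To relax an edge $(u,v)$ is to set $\ell(v)\gets\min\{\ell(v),\ell(u)+n\cdot\wt(u,v)\}$. Repeat the following round $\lfloor\log_2n\rfloor+1$ times.
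\begin{enumerate}
\item Put all vertices in a priority queue keyed by $\ell$, and extract them one by one. When $u$ is extracted with a finite label, let $c$ be the owner of $\ell(u)$. If $u$ has a heavy edge in $T_c$, relax that one edge.
\item Relax all edges of $G$ simultaneously.
\end{enumerate}
Step 1 takes $O(n\log n)$ time per source. Step 2 is performed for all $s\in X$ together, by Theorem~\ref{thm:minplus}. This gives the stated running time.

\paragraph{Correctness.}
We always have $\ell\ge\ell^*$. Let $v$ be reachable from $s$, and let $c$ be the owner of $\ell^*(v)$.

We first show that $\dist_c(c,v)=\dist_G(c,v)$. Concatenate a shortest $s$-$c$ path in $G_c$ with a shortest $c$-$v$ path in $G$. The result is a shortest $s$-$v$ path $P$ in $G$. Let $c'$ be its vertex of smallest rank. By Lemma~\ref{lem:labels} we have $P\subseteq G_{c'}$, so $\dist_{c'}(s,c')+\dist_G(c',v)=\dist_G(s,v)$. Since $c$ attains the minimum defining $\ell^*(v)$, we get $\rk(c)\le\rk(c')$. As $c$ lies on $P$, this forces $c=c'$. Thus $P\subseteq G_c$, as required.

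It follows that the path $c=u_0,u_1,\dots,u_p=v$ in $T_c$ is a shortest path in $G$. Moreover,
\[
\ell^*(u_i)=n\cdot\big(\dist_c(s,c)+\dist_c(c,u_i)\big)+\rk(c)\qquad\text{for all }i,
\]
because a smaller value at $u_i$ would extend along the path to a value below $\ell^*(v)$ at $v$. So all these labels are owned by $c$, and $\ell(u_0)$ is correct from the start.

Suppose that $u_i$ is extracted in Step 1 with its correct label, and that $(u_i,u_{i+1})$ is heavy in $T_c$. Then this edge is relaxed, and $\ell(u_{i+1})$ becomes correct. The vertex $u_{i+1}$ is still in the queue, since keys are extracted in nondecreasing order and $\ell^*(u_{i+1})>\ell^*(u_i)$. Hence Step 1 carries correct labels along an entire run of consecutive heavy edges of the path. Step 2 carries them across the next light edge. There are at most $\log_2 n$ light edges, so $\ell(v)=\ell^*(v)$ at the end.
\end{proof}

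\begin{lemma}\label{lem:commit}
A set $F$ of at most $k$ edges can be committed in $\OO(k\tau)$ expected time.
\end{lemma}

\begin{proof}
Let $X$ be the set of endpoints of $F$. Only the vertices of $X$ get a new snapshot, namely $G+F$. Apply Lemma~\ref{lem:rows} to $X$. Form the complete graph on $X$ with weights $\dist_G$, add the edges of $F$, and run the Floyd--Warshall algorithm. This gives $\dist_{G+F}$ on $X\times X$ in $O(k^3)$ time. Splitting a path after its last edge from $F$, we get
\begin{equation}\label{eq:combine}
\dist_{G+F}(x,v)=\min_{y\in X}\big(\dist_{G+F}(x,y)+\dist_G(y,v)\big)\qquad(x\in X,\ v\in V).
\end{equation}
All these values take $O(k^2n)$ time. Now apply Theorem~\ref{thm:minplus} to $G+F$ and the vectors $\dist_{G+F}(x,\cdot)$. For each $v\ne x$ reachable from $x$, it returns the last edge of a shortest $x$-$v$ path. These edges form a tree, because the weights are positive. Its heavy edges are found in $O(n)$ time. Distances and trees into $x$ are computed symmetrically. Finally, $k^3+k^2n=O(k\tau)$.
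\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add each inserted edge to $F$, and commit $F$ when it has $k$ edges. By Lemma~\ref{lem:commit}, the expected total time is $O(n^2)+\OO(m\tau)$. This is within the claimed bound for $\delta=\delta_0/2$.

For a query $(u,v)$, let $X$ consist of $u$, $v$ and the endpoints of the pending edges. Compute $\dist_G$ on $X\times X$ by Lemma~\ref{lem:labels}, add the pending edges, and run the Floyd--Warshall algorithm. This returns $\dist_{G+F}(u,v)$ in $O(k^2n+k^3)=O(n^{1+\eps})$ time.
\end{proof}

\subsection{Offline Insertions and Deletions}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
We use the usual divide and conquer over time (see, e.g., \cite{Epp94}). Divide the $T$ successive graphs into windows of $k$, and build a balanced binary tree whose leaves are the windows. Treat each insertion as creating a new edge. The windows throughout which an edge is present form an interval. Assign the edge to $O(\log T)$ nodes whose leaf sets partition that interval.

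Traverse the tree depth first. On entering a node, commit its edges in batches of at most $k$. On leaving it, undo these changes from a log. There are $O(T/k)$ nodes and $O(T\log T)$ assignments, so we perform $\OO(T/k)$ commits in $\OO(T\tau)$ expected time.

At a leaf, the committed graph consists of the edges present throughout the window. At most $k$ other edges are present at some time in the window. Let $X$ consist of their endpoints and $s$, and apply Lemma~\ref{lem:rows} to $X$. For each graph of the window, the Floyd--Warshall algorithm on $X$ and equation~\eqref{eq:combine} give all distances from $s$ in $O(k^3+kn)=O(\tau)$ time. The total is again $\OO(T\tau)$.
\end{proof}

\section{Sparse \texorpdfstring{$(\min,+)$}{(min,+)}-Products}\label{sec:minplus}

We prove Theorem~\ref{thm:minplus} from the following result on ordinary products, whose proof is in Section~\ref{sec:spmm}. The important feature is that the overhead per output entry, $N^{\beta}$, is much smaller than the gain per nonzero entry, $N^{10\beta}$.

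\begin{proposition}\label{prop:spmm}
For every $\gamma\in(0,1]$ there is $\beta\in(0,\gamma/10]$ such that the following holds. Let $Z\in\{0,\dots,N\}^{R\times N}$ be given as a list of its $z$ nonzero entries, and let $Y\in\{0,1\}^{N\times k}$, where $k\ge N^{\gamma}$ and $R,k\le N^{O(1)}$. Then $ZY$ can be computed in expected time
\[
O\big(k\,(RN^{\beta}+zN^{-10\beta}+N^{1+\gamma})\big).
\]
\end{proposition}

Hashing the weights modulo a prime $p$ turns a $(\min,+)$-product into an ordinary product of which we need only a $1/p$ fraction of the entries. The full product is too large to write down. We first show how to avoid computing most of it.

\subsection{Computing Selected Entries}

Suppose that the rows of $Z$ are divided into \emph{bundles} of $q$ rows. A \emph{request} names a bundle and a column of $Y$, and asks for the corresponding $q$ entries of $ZY$.

\begin{lemma}\label{lem:overlay}
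Let $a\ge2$ be a power of two, let $q=a^{10}$, and let $K\le a$. Let $Z$ have $N_0$ columns and $B$ bundles of $q$ rows, where $K$ divides $B$ and every row is a sum of at most $g$ standard unit vectors. Let $Y\in\{0,1\}^{N_0\times qa}$. Given $W$ requests, put
\[
R'=\frac{Bq^2}{K}+\frac{WKq}{a},\qquad z'=g\Big(Bq^2+\frac{WKq}{a}\Big).
\]
The requests can be answered using one product $Z'Y'$ and $\OO(aR'+z'+N_0a^{14})$ additional time. Here $Y'\in\{0,1\}^{N_0a^{13}\times a}$, and $Z'$ has at most $R'$ rows and at most $z'$ nonzero entries, each in $[Kg]$.
\end{lemma}

\begin{proof}
Let $h=\log_2a$. Greedily choose a set $\mathcal C\subseteq\{0,1\}^{10h}$ of $K$ words with pairwise Hamming distance at least $h$. This is possible because a Hamming ball of radius $h$ has at most $2^{5h}$ points.

Divide the bundles into groups of $K$, and index each group by $\mathcal C$. Index the rows of a bundle by $j\in\{0,1\}^{10h}$, and the columns of $Y$ by $(t,\sigma)\in\{0,1\}^{10h}\times[a]$. Within one group, let $M_\kappa(j,t;\sigma)$ be the entry of $ZY$ in row $j$ of bundle $\kappa$ and column $(t,\sigma)$.

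For a word $\kappa$, let $\sw_\kappa(j,t)$ be the pair obtained by exchanging $j_i$ and $t_i$ in all positions with $\kappa_i=1$. Note that $\sw_{\kappa'}\circ\sw_{\kappa}=\sw_{\kappa\oplus\kappa'}$. For each group define a table
\[
S(j,t;\sigma)=\sum_{\kappa\in\mathcal C}M_\kappa\big(\sw_\kappa(j,t);\sigma\big).
\]
Then
\begin{equation}\label{eq:swap}
M_\kappa(j,t;\sigma)=S\big(\sw_\kappa(j,t);\sigma\big)-\sum_{\kappa'\ne\kappa}M_{\kappa'}\big(\sw_{\kappa\oplus\kappa'}(j,t);\sigma\big).
\end{equation}
We obtain both the tables and the subtracted terms as rows of $Z'Y'$.

\paragraph{The tables.}
For every $u\in[N_0]$ and every $t$, include $(Y[u,(t,\sigma)])_{\sigma\in[a]}$ as a row of $Y'$. Each vector $S(j,t;\cdot)$ is a sum of at most $Kg$ such rows, so one row of $Z'$ produces it. There are $(B/K)q^2$ of these vectors.

\paragraph{The subtracted terms.}
For each pair $\kappa\ne\kappa'$, fix a set $\Delta$ of $h$ positions where the two words differ. Consider a request for bundle $\kappa$ and column $(t,\sigma)$, and a word $\kappa'\ne\kappa$. Fix the bits of $j$ outside $\Delta$, which can be done in $q/a$ ways, and let the bits in $\Delta$ vary. Write $(j',t')=\sw_{\kappa\oplus\kappa'}(j,t)$. The varying bits are moved into $t'$. So $j'$ stays fixed, while $t'$ runs over a subcube $U$ with free positions $\Delta$.

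The $a$ values $M_{\kappa'}(j',t';\sigma)$ thus come from a single row of $Z$. They form a sum of at most $g$ vectors of the form $(Y[u,(t',\sigma)])_{t'\in U}$. We include all vectors of this form as rows of $Y'$. There are at most $N_0\cdot K^2\cdot(q/a)\cdot a$ of them. Each request then needs at most $Kq/a$ rows of $Z'$.

\medskip
In total $Y'$ has at most $N_0q(1+K^2)\le N_0a^{13}$ rows, and we pad it with zero rows. The bounds on $Z'$ follow by adding the two counts. Given $Z'Y'$, equation~\eqref{eq:swap} answers each request with $O(Kq)$ additions.
\end{proof}

\subsection{From Integer Products to \texorpdfstring{$(\min,+)$}{(min,+)}-Products}

\begin{proof}[Proof of Theorem~\ref{thm:minplus}]
By splitting the vectors into batches we may assume $k=O(n^\eps)$. We ignore vertices with no incoming edge, and replace $\infty$ by a number larger than every finite sum. To obtain minimizing edges, identify $V$ with $\{0,\dots,n-1\}$, multiply all numbers by $n$, and add $u$ to $x_i(u)$. It remains to compute the values $y_i(v)$.

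Let $y^{(j)}$ be the answer after all inputs are divided by $2^j$ and rounded down. For some $j=O(\log n)$ it is zero. Moreover, $y_i^{(j)}(v)-2y_i^{(j+1)}(v)\in\{0,1,2\}$, and $y_i^{(j)}(v)$ is the smallest of these three candidates that some edge attains. It therefore suffices to solve $O(\log n)$ instances of the following test. Given targets $C_i(v)$, decide for every $(i,v)$ whether some edge $(u,v)$ satisfies
\begin{equation}\label{eq:test}
x_i(u)+\wt(u,v)=C_i(v).
\end{equation}

\paragraph{Parameters.}
Let $\gamma=\eps/50$, and take $\beta$ from Proposition~\ref{prop:spmm}. Let $a$ be the power of two in $[n^{2\gamma},2n^{2\gamma})$, and set
\[
q=a^{10},\qquad N=na^{14},\qquad L=\lceil N^{2\beta}\rceil,\qquad K=L^2,\qquad g=L^3.
\]
Choose a uniformly random prime $p\in[L^4,2L^4]$. Since $N\le n^2$ and $\beta\le\gamma/10$, we have $a\ge N^\gamma\ge N^{10\beta}$ and $K\le g\le p\le a$. Also $qa=a^{11}\le n^{\eps/2}\le k$.

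\paragraph{The test.}
Split the edges entering each vertex $v$ into \emph{blocks} of at most $g$ edges, and group the blocks of $v$ into bundles of $q$, padding with empty blocks. Add empty bundles until their number $B$ is divisible by $K$. Then $Bq\le m/g+2nq$.

The matrix $Z$ has a row for each block and a column for each pair in $V\times\Z_p$. Each edge $(u,v)$ of a block adds $1$ to the entry of its row in column $(u,\wt(u,v)\bmod p)$. The matrix $Y$ has rows indexed by $V\times\Z_p$ and columns indexed by $[k]\times\Z_p$, with
\[
Y[(u,r),(i,r')]=\begin{cases}1&\text{if }x_i(u)+r\equiv r'\pmod p,\\0&\text{otherwise.}\end{cases}
\]
For every $i$ and every bundle of every vertex $v$, request the column $(i,C_i(v)\bmod p)$. The answers tell us which blocks contain an edge that satisfies \eqref{eq:test} modulo $p$. For each $(i,v)$, scan these blocks, and stop as soon as an edge satisfies \eqref{eq:test} exactly. This decides the test correctly for every $p$.

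\paragraph{Cost of scanning.}
At most one scan succeeds for each $(i,v)$, for a total cost of $O(kng)$. A nonzero integer of magnitude $n^{O(1)}$ has $O(1)$ prime factors that are at least $L^4$. So an edge violating \eqref{eq:test} satisfies it modulo $p$ with probability $O(L^{-4}\log n)$. Every unsuccessful scan can be charged to such an edge. These scans therefore cost $\OO(kmg/L^4)=\OO(km/L)$ in expectation.

\paragraph{Cost of the requests.}
Writing down $Z$ and $Y$ takes $\OO(m+kna^2)$ time. Split the $kp$ columns of $Y$ into at most $2kp/(qa)$ chunks of $qa$ columns, padding the last one. Apply Lemma~\ref{lem:overlay} to each chunk and its requests, with $N_0=np$. The matrix $Y'$ has at most $N$ rows and has $a\ge N^\gamma$ columns, so Proposition~\ref{prop:spmm} applies after padding.

There are at most $kB$ requests in all. Summing over the chunks,
\[
\sum aR'\le kBq\Big(\frac{2p}{K}+K\Big)=O(kBq\,L^2),\qquad
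\sum az'\le kBq\,g\,(2p+K)=O(kBq\,L^7).
\]
We have $N^\beta\le L^{1/2}$ and $N^{10\beta}=\Omega(L^5)$. The last term of Proposition~\ref{prop:spmm} is $aN^{1+\gamma}\le na^{16}$ for each of at most $2k/q$ chunks. The products therefore take expected time
\[
O\big(kBq\,L^{5/2}+kna^6\big)=O\big(k\,(m/L^{1/2}+na^{11})\big).
\]
Up to logarithmic factors this also covers the additional time in Lemma~\ref{lem:overlay}, because $a\ge N^{10\beta}$. One test thus costs $\OO(k(m/n^{\beta}+n^{1+\eps/2}))$, and the theorem follows with $\delta=\beta/2$.
\end{proof}

\section{Multiplying a Sparse Matrix by a Thin Matrix}\label{sec:spmm}

It remains to prove Proposition~\ref{prop:spmm}. The algorithm is recursive. One step superposes $K$ independent products and produces smaller products, in which the sparse matrices have about $K$ times fewer columns. The total sizes of the inputs and outputs grow only slightly. After a constant number of steps each sparse matrix has one column, and the products are trivial.

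Superposition creates unwanted cross terms. Our first code confines them to spaces of small dimension, so that they can be computed directly and subtracted. Our second code then separates the $K$ products.

\subsection{Two Codes}

For a matrix $E$ and a set $\alpha$ of rows, let $E|_\alpha$ denote the submatrix on those rows.

\begin{lemma}\label{lem:cells}
For every $c\in(0,1]$ there are $\theta\in(0,c]$ and an integer $q_0$ such that the following holds for every sufficiently large $K$ and every prime $\lambda\le K$ with $\lambda\equiv1\pmod{q_0}$. There are a set $\cA$ with $|\cA|\le K^{1+c}$, an even integer $q\le K^c$, and for each $\kappa\in[K]$ a partition of $\cA$ into \emph{$\kappa$-cells} of size $q$ and a matrix $E_\kappa\in\F_\lambda^{\cA\times[q/2]}$, such that for every $\kappa$-cell $\alpha$:
\begin{enumerate}
\item $E_\kappa|_\alpha$ has rank $q/2$;
\item the columns of all the matrices $E_{\kappa'}|_\alpha$ with $\kappa'\ne\kappa$ together span a space of dimension at most $q/K^\theta$.
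\end{enumerate}
These objects can be constructed in expected time $K^{O(1)}$, where the exponent is an absolute constant.
\end{lemma}

\begin{proof}
Choose an even integer $w\ge4$ with $(w+1)/(w-3)<1+c$. Then choose an integer $B\ge w^w$ so large that
\begin{equation}\label{eq:B}
64e\,\big(wB(B+1)\big)^{1/w}\le B^{3/w}.
\end{equation}
Let $q_0=wB$. Let $s$ be the least integer with $B^{(w-3)s}\ge4K$, so $s=\Theta(\log K)$. Put
\[
L=ws,\qquad \cA=\Z_{q_0}^L,\qquad q=q_0^s.
\]
Then $|\cA|\le B^{(w+1)s}=O(K^{(w+1)/(w-3)})$, so $|\cA|\le K^{1+c}$. Also $q=|\cA|^{1/w}\le K^{2/w}\le K^c$.

\paragraph{Cells and characters.}
An ordering $\pi$ of the $L$ coordinates divides them into $s$ consecutive blocks of size $w$. Its cells are the cosets of the subgroup of vectors that are constant on each block. We identify this subgroup with $\Z_{q_0}^s$. For $u\in\Z^L$, let $\pi(u)\in\Z^s$ be the vector of block sums.

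Fix $\xi\in\F_\lambda$ of multiplicative order $q_0$, and define $\chi_u(a)=\xi^{\langle u,a\rangle}$ for $a\in\cA$. On any cell of $\pi$, the function $\chi_u$ is a nonzero multiple of the character of $\Z_{q_0}^s$ with frequency $\pi(u)\bmod q_0$. Distinct characters are linearly independent.

Let $\mu$ be the mean of $0^2,1^2,\dots,(q_0-1)^2$. Call $h\in\{0,\dots,q_0-1\}^s$ \emph{typical} if $\|h\|_2^2\le(\mu+1)s$ and each value occurs at most $2s/B$ times among the numbers $\lfloor h_i/w\rfloor$. By the law of large numbers, at least half of all $h$ are typical when $s$ is large. Fix a set $\mathcal H$ of $q/2$ typical vectors.

For $h\in\mathcal H$, define $u_\pi(h)\in\{0,\dots,B\}^L$ by splitting $h_i$ as evenly as possible among the coordinates of block $i$, larger entries first. Then $\pi(u_\pi(h))=h$. Let $E_\pi$ be the matrix with columns $\chi_{u_\pi(h)}$ for $h\in\mathcal H$. It satisfies item 1 on every cell of $\pi$.

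\paragraph{Other orderings give short frequencies.}
The squared Euclidean distance from $u$ to the real vectors that are constant on the blocks of $\pi$ is
\[
V_\pi(u)=\|u\|_2^2-\|\pi(u)\|_2^2/w.
\]
Call $u$ \emph{$\pi$-flat} if $V_\pi(u)\le L$. Let $u=u_{\pi'}(h)$ for another ordering $\pi'$, and note that $V_{\pi'}(u)\le L/4$. If $u$ is not $\pi$-flat, then
\[
\|\pi(u)\|_2^2=\|h\|_2^2+wV_{\pi'}(u)-wV_\pi(u)\le(\mu+1)s-\tfrac34w^2s\le(\mu-1)s.
\]
The entries of $\pi(u)$ are nonnegative, so reducing them modulo $q_0$ preserves this bound. By Hoeffding's inequality, at most $q\exp(-2s/q_0^4)$ vectors in $\{0,\dots,q_0-1\}^s$ have squared norm at most $(\mu-1)s$. This is at most $q/K^\theta$ for a suitable constant $\theta\in(0,c]$.

Item 2 therefore holds if we find $K$ orderings such that, for any two of them $\pi$ and $\pi'$, no vector $u_{\pi'}(h)$ is $\pi$-flat.

\paragraph{Choosing the orderings.}
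We first count the $\pi$-flat vectors in $\{0,\dots,B\}^L$. Subtract from each block the integer nearest to its mean. There are at most $(B+1)^s$ choices for these integers. What remains is an integer vector of squared norm at most $L+L/4$, and hence of $\ell_1$-norm at most $2L$. There are at most $2^L\binom{3L}{L}\le16^L$ such vectors. So at most $(B+1)^s16^L$ vectors are $\pi$-flat.

If $\pi'$ is uniformly random, then $u_{\pi'}(h)$ is a uniformly random rearrangement of a fixed vector. Since $h$ is typical, each value $j$ occurs $n_j\le4L/B$ times in that vector. The number of rearrangements is
\[
\frac{L!}{\prod_jn_j!}\ge\frac{(L/e)^L}{(4L/B)^L}=\Big(\frac{B}{4e}\Big)^L.
\]
By a union bound over $h$ and by \eqref{eq:B}, the probability that some $u_{\pi'}(h)$ is $\pi$-flat is at most
\[
\big(wB(B+1)\big)^s(64e/B)^L\le B^{-(w-3)s}\le\frac1{4K}.
\]
This event depends only on the relative order of $\pi$ and $\pi'$, so the same bound holds when $\pi'$ is fixed and $\pi$ is random. Draw orderings one at a time, and reject any that conflicts, in either direction, with an accepted one. While fewer than $K$ have been accepted, each draw is accepted with probability at least $1/2$. Each draw is checked in $\OO(Kq)$ time.
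\end{proof}

\begin{lemma}\label{lem:lines}
Let $r\ge2$, let $\lambda\ge r$ be prime, and put $\cB=\F_\lambda^r$ and $K=\lfloor\lambda/r\rfloor^{r-1}$. For each $\kappa\in[K]$ there are an explicit partition of $\cB$ into \emph{$\kappa$-lines} of size $\lambda$ and an explicit function $f_\kappa:\cB\to\F_\lambda$ such that, for every $\kappa'$-line $\ell$,
\[
\sum_{b\in\ell}f_\kappa(b)=\begin{cases}1&\text{if }\kappa'=\kappa,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Take $H\subseteq\F_\lambda$ of size $\lfloor\lambda/r\rfloor$, and list the vectors of $\{1\}\times H^{r-1}$ as $v_1,\dots,v_K$. The $\kappa$-lines are the affine lines with direction $v_\kappa$. The Lagrange polynomials of the grid $H^{r-1}$ have total degree at most $\lambda-1$. Homogenizing and negating them gives homogeneous polynomials $f_\kappa$ of degree $\lambda-1$ with $f_\kappa(v_\kappa)=-1$ and $f_\kappa(v_{\kappa'})=0$ for $\kappa'\ne\kappa$.

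The sum of $y^j$ over $y\in\F_\lambda$ is $0$ for $0\le j<\lambda-1$, and is $-1$ for $j=\lambda-1$. The coefficient of $y^{\lambda-1}$ in $f_\kappa(b+yv_{\kappa'})$ is $f_\kappa(v_{\kappa'})$. Hence the sum along the line is $-f_\kappa(v_{\kappa'})$.
\end{proof}

\subsection{The Recursive Algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:spmm}]
We fix the constants in the following order. Let $c=\gamma/10$, and take $\theta$ and $q_0$ from Lemma~\ref{lem:cells}. Let $\eta=\theta/100$, and take $x$ from Lemma~\ref{lem:LR}. Let the recursion depth $D$ be an integer that is sufficiently large in terms of $\gamma$ and $x$. Finally, choose an integer $r$ with $(D+1)/(r-1)<\theta/100$, and set $\beta=\theta/(20D)$.

Let $\Lambda=N^{1/(D(r-1))}$. We compute $ZY$ modulo a prime $\lambda\in[\Lambda,2\Lambda]$ with $\lambda\equiv1\pmod{q_0}$. The entries of $ZY$ lie in $[0,N^2]$, so $2D(r-1)+1$ such primes determine them by Chinese remaindering. These primes exist by the prime number theorem for arithmetic progressions.

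Fix $\lambda$. Apply Lemma~\ref{lem:lines}, and then Lemma~\ref{lem:cells} with the resulting $K$. For each $\kappa$, let $P=|\cA|/q$ be the number of $\kappa$-cells and $Q=\lambda^{r-1}$ the number of $\kappa$-lines. Put $M=|\cA||\cB|$ and $t=\lfloor q/K^\theta\rfloor$. We have
\[
K=\Theta(Q)=\Theta(N^{1/D}),\qquad Q^D\ge N,\qquad P\le K^{1+c},\qquad K\le M\le K^3,\qquad \lambda^{D+1}\le K^{\theta/100}.
\]

\paragraph{Setup.}
At every level we have a collection of \emph{instances} of equal dimensions. An instance asks for the product of a sparse matrix and a dense matrix. Sparse matrices are stored as lists of entries, where entries in the same position are understood to be added.

To start, split the rows of $Z$ evenly among $K$ instances, each with its own copy of $Y$. Pad with zeros so that each sparse matrix has $Q^D$ columns and a number of rows divisible by $P^D$. Pad the dense matrices so that their width is divisible by $(q/2)^D$. Since $q^DM^x=O(N^{c+3x/D})$ and $D$ is large, this at most doubles the width. For the same reason, the width is still at least $M^x$ after $D$ divisions by $q/2$.

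\paragraph{One step.}
Divide the instances into groups of $K$, adding zero instances if necessary. This at most doubles their number. Consider one group $(Z_\kappa,Y_\kappa)_{\kappa\in[K]}$.

Cut $Z_\kappa$ into $P\times Q$ equal blocks $Z_\kappa^{\alpha,\ell}$, indexed by the $\kappa$-cells $\alpha$ and the $\kappa$-lines $\ell$. Cut $Y_\kappa$ into $Q\times(q/2)$ equal blocks $Y_\kappa^{\ell,h}$, and let $k'$ be their width. The blocks we want are
\[
X_\kappa^{\alpha,h}=\sum_\ell Z_\kappa^{\alpha,\ell}\,Y_\kappa^{\ell,h}.
\]
Write $\alpha_\kappa(a)$ for the $\kappa$-cell containing $a\in\cA$, and $\ell_\kappa(b)$ for the $\kappa$-line containing $b\in\cB$. Define
\[
Z_\kappa(a,b)=Z_\kappa^{\alpha_\kappa(a),\ell_\kappa(b)},\qquad
Y_\kappa(a,b)=\sum_hE_\kappa[a,h]\,Y_\kappa^{\ell_\kappa(b),h}.
\]
The group is replaced by $M$ instances, one for each $(a,b)\in\cA\times\cB$, which ask for
\[
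C(a,b)=\Big(\sum_\kappa Z_\kappa(a,b)\Big)\Big(\sum_\kappa Y_\kappa(a,b)\Big).
\]
We solve the new instances of all groups together, recursively.

\paragraph{Removing the cross terms.}
For a $\kappa$-cell $\alpha$, let $\varphi_{\kappa,\alpha,1},\dots,\varphi_{\kappa,\alpha,t}:\alpha\to\F_\lambda$ span the space in item 2 of Lemma~\ref{lem:cells}. For all $a\in\alpha$ and $b\in\cB$ we can then write
\[
\sum_{\kappa'\ne\kappa}Y_{\kappa'}(a,b)=\sum_{j=1}^t\varphi_{\kappa,\alpha,j}(a)\,G_{\kappa,\alpha,b,j}.
\]
Here each $G_{\kappa,\alpha,b,j}$ is a linear combination of the blocks $Y_{\kappa'}^{\ell,h}$, with coefficients that depend only on the two codes and not on $a$. Define the \emph{corrections}
\[
H_{\kappa,\alpha,b,j}=Z_\kappa^{\alpha,\ell_\kappa(b)}\,G_{\kappa,\alpha,b,j}.
\]
Subtracting them leaves only the diagonal terms:
\begin{equation}\label{eq:diag}
C(a,b)-\sum_\kappa\sum_{j=1}^t\varphi_{\kappa,\alpha_\kappa(a),j}(a)\,H_{\kappa,\alpha_\kappa(a),b,j}=\sum_\kappa Z_\kappa(a,b)\,Y_\kappa(a,b).
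\end{equation}

\paragraph{Separating the products.}
For fixed $a$, the term $Z_{\kappa'}(a,b)Y_{\kappa'}(a,b)$ is constant along each $\kappa'$-line. By Lemma~\ref{lem:lines},
\begin{equation}\label{eq:separate}
\sum_{b\in\cB}f_\kappa(b)\sum_{\kappa'}Z_{\kappa'}(a,b)\,Y_{\kappa'}(a,b)=\sum_hE_\kappa[a,h]\,X_\kappa^{\alpha_\kappa(a),h}.
\end{equation}
Let $a$ range over a $\kappa$-cell $\alpha$, and apply a left inverse of $E_\kappa|_\alpha$, which exists by item 1 of Lemma~\ref{lem:cells}. This recovers all the blocks $X_\kappa^{\alpha,h}$.

So \eqref{eq:diag} and \eqref{eq:separate} express the $KPq/2\le M$ wanted blocks as fixed linear combinations of the matrices $C(a,b)$ and $H_{\kappa,\alpha,b,j}$. We compute the coefficients once, in $K^{O(1)}$ time.

\paragraph{Cost of one step.}
For a given level, let $\rho$ be the total number of output entries, and let $\nu$ be the total number of entries of the dense inputs. Let $\zeta$ be the total length of the sparse lists, multiplied by the width of the dense inputs. Primes denote the same quantities at the next level. Each list entry is copied into $q\lambda$ new instances, and $M=Pq\cdot Q\lambda$. Therefore
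\begin{equation}\label{eq:growth}
\rho'\le\frac{2M\rho}{KP(q/2)}=O(\lambda\rho),\qquad
\nu'\le\frac{2M\nu}{KQ(q/2)}=O(\lambda K^c\nu),\qquad
\zeta'=2\lambda\zeta.
\end{equation}

We compute the new dense inputs and all the matrices $G_{\kappa,\alpha,b,j}$ naively, in $K^{O(1)}\nu$ time. Here and below, the exponent in $K^{O(1)}$ is an absolute constant. Writing and sorting the new lists takes $\OO(\zeta'/k')=\OO(\lambda\zeta/K)$ time.

Next come the corrections. An entry of $Z_\kappa^{\alpha,\ell}$ contributes one row vector of length $k'$ to $H_{\kappa,\alpha,b,j}$ for each $b\in\ell$ and $j\in[t]$. We write down only these contributions, which takes $O(\lambda\zeta K^{-\theta})$ time in total.

The final linear combinations need more care, since we cannot afford a factor of $K$ here. We treat each row position $i$ of the blocks separately. Suppose that $z_i$ list entries of the group lie in row $i$ of their block. We must form at most $M$ linear combinations of $M+z_i\lambda t$ vectors of length $k'$, namely the $i$-th rows of the $C(a,b)$ and the contributions to row $i$ of the corrections. This takes at most $2+z_i\lambda t/M$ multiplications of an $M\times M$ coefficient matrix by an $M\times k'$ matrix. Since $k'\ge M^x$, Lemma~\ref{lem:LR} performs each of them in $O(M^{1+\eta}k')$ time, which includes writing down the coefficients. Summing over all $i$ and all groups, the whole step costs
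\begin{equation}\label{eq:step}
\OO\Big(\lambda M^\eta\big(\rho+\zeta K^{-\theta}\big)+K^{O(1)}\nu\Big).
\end{equation}

\paragraph{Total cost.}
After $D$ steps every sparse matrix has one column. We add up its list entries row by row and form an outer product. This takes time linear in the list lengths and output sizes, which the cost of the last step covers.

Initially $\rho=O(k(R+KN^{1+c}))$, $\nu=O(kKN)$ and $\zeta=O(kz)$. The depth $D$ is constant, $K^{cD}=O(N^c)$, and $\lambda^{D+1}M^\eta\le K^{0.04\theta}$. So \eqref{eq:growth} and \eqref{eq:step} bound the total time by
\[
\OO\Big(k\big(RK^{0.04\theta}+zK^{-0.96\theta}+K^{O(1)}N^{1+c}\big)\Big).
\]
Since $N^\beta=\Theta(K^{0.05\theta})$, the first two terms are within the claimed bound. The third is as well, because $K=O(N^{1/D})$ and $D$ is large.
\end{proof}

\end{document}
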